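# Removing the center-of-mass instability that limits the length of SXS black hole simulations

Claude

*Autonomous unpublished manuscript*

## Abstract

Long simulations in the third SXS catalog of binary black holes are limited by an exponential drift of the coordinate center of mass. We derive this instability and remove it, within linear perturbation theory about a Schwarzschild black hole of mass $M$ in harmonic coordinates, inside a boundary of radius $R\gg M$. We prove that the catalog's gauge boundary condition has a growing dipole mode with rate $\sqrt{M/2R^3}-3M/5R^2+\dots$. The coefficient $1/2$ was previously known only from a fit to binary simulations, which gave $0.54$. We then give a new gauge boundary condition that is local and needs no horizon tracking. For all sufficiently large $R/M$, it admits no exponentially or polynomially growing constraint-satisfying mode, physical or gauge, in any multipole. Its center-of-mass modes decay faster than $\exp(-0.3\,t\sqrt{M/R^3})$. We report no new simulations.

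## 1. Introduction

Models used to interpret gravitational waves from binary black holes rely on catalogs of numerical-relativity simulations. The third catalog of the SXS Collaboration [1] contains 3,756 simulations made with the Spectral Einstein Code (SpEC), with a median length of 22 orbits and a maximum of 148. Later work has added eccentric catalogs [2, 3] and reduced SpEC's truncation errors [4].

Future detectors will need longer waveforms [1], and one obstacle cannot be removed by raising the resolution. In long runs the coordinate center of mass accelerates away from the origin [5], at an exponential rate measured to scale as $R^{-1.45}$ [6]. For this reason Ref. [1] deprecates the 176-orbit run SXS:BBH:1110 and moves the boundary outward for long simulations. The drift persists with higher-order absorbing conditions on the gravitational waves [7].

The closest earlier work is that of Sun, Ma, Scheel and Teukolsky [8]. They traced the drift to the gauge boundary condition, obtained a rate $\sqrt{aM/R^3}$ by a scaling argument, and fitted $a=0.54$. They then suppressed the drift in binary simulations by feeding the measured horizon positions back to the boundary. Their stability argument uses a model equation for the center of mass alone. Earlier rigorous analyses of harmonic boundary conditions establish boundary stability or well-posedness [9–11], both of which allow exponential growth. Hyperboloidal evolution avoids the artificial boundary, and has recently been demonstrated for a nearly head-on merger in a different formulation [12].

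In this paper we compute the unstable mode from the linearized Einstein equations, and we construct a boundary condition for which all growing modes can be excluded. To our knowledge both results are new. They concern a single nonspinning black hole, which has the same leading far field as a binary. Their transfer to a nonlinear binary evolution is not proved here.

Section 2 states the results and compares them with published simulations. Section 3 gives the proofs, Sec. 4 discusses implementation, and Sec. 5 concludes. Two estimates for radial equations are proved in the appendices.

## 2. Overview of results

### 2.1 Setting

We use horizon-penetrating harmonic coordinates [13],

$$
g=-f\,dt^2+\frac{8M^2}{\rho^2}\,dt\,dr+\zeta\,dr^2+\rho^2d\Omega^2 ,\tag{1}
$$

where $\rho=r+M$, $f=1-2M/\rho$ and $\zeta=(1+2M/\rho)(1+4M^2/\rho^2)$. The domain is $M\le r\le R$, with the future horizon at $r=M$. Indices $a,b,c$ refer to the associated Cartesian coordinates, in which

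$$
g_{ab}=\eta_{ab}+\frac{2M}{r}\delta_{ab}+O(M^2/r^2).\tag{2}
$$

Let $t^a$ and $n^a$ be the unit normals to the slice and to the boundary sphere, and set $l^a=t^a+n^a$ and $k^a=t^a-n^a$. The indices $A,B$ denote orthonormal directions tangent to the sphere. A dot is $\partial_t$, and $\doteq$ is equality at $r=R$.

A *mode of frequency $s$* is a metric perturbation

$$
h=e^{st}\sum_{n=0}^N t^nh_n(\mathbf x)
$$

that is smooth up to the horizon and the boundary. It must satisfy the linearizations of the vacuum equations, of the harmonic condition $\Box x^a=0$, of the catalog's physical boundary condition $\dot\Psi_0\doteq0$, and of four gauge boundary conditions.

### 2.2 The present gauge condition

SpEC imposes the Sommerfeld condition of Ref. [14],

$$
l^b\Big(l^c\partial_c+\frac{\kappa}{r}\Big)\dot g_{ab}\doteq0,\qquad \kappa=1 .\tag{3}
$$

Its first-order implementation changes the linearized coefficients at relative order $M/R$. The following result is unaffected by any such stationary, spherically symmetric change.

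**Theorem 1.** *Fix $\kappa>0$ with $\kappa\ne2$. For sufficiently large $R/M$, condition (3) has pure-gauge dipole modes that displace the horizon, with frequencies*

$$
s_\pm=\pm\sqrt{\frac{2-\kappa}{1+\kappa}\,\frac{M}{R^3}}-\frac{3(9-\kappa^2)}{10(1+\kappa)^2}\frac{M}{R^2}+O\Big(\frac{M^{3/2}}{R^{5/2}}\Big).\tag{4}
$$

*For the catalog's value $\kappa=1$, one of these is real and positive:*

$$
s_+=\sqrt{\frac{M}{2R^3}}-\frac{3M}{5R^2}+O\Big(\frac{M^{3/2}}{R^{5/2}}\Big).\tag{5}
$$

Choosing $2<\kappa<3$ damps this pair, but only at a rate of order $M/R^2$. We have not established stability of the other multipoles for that choice.

### 2.3 A stable gauge condition

Fix $c>0$ and let $\mu=c\sqrt{M/R}$. We replace Eq. (3) by

$$
\begin{aligned}
g^{ab}\big(l^c\partial_c+1/r\big)\dot g_{ab}&\doteq0, &&\text{(6a)}\\
l^al^bP^c{}_A\big(\partial_a\dot g_{bc}-\partial_c\dot g_{ab}\big)&\doteq0, &&\text{(6b)}\\
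l^al^b\big(l^c\partial_c+\mu/r\big)\dot g_{ab}&\doteq0, &&\text{(6c)}
\end{aligned}
$$

where $P$ projects onto the sphere.

On a gauge perturbation of flat space, these act on the divergence, the curl and the $l$ component of the gauge vector. The same three quantities appear in the boundary conditions of Kreiss, Reula, Sarbach and Winicour for a Maxwell potential [11].

**Theorem 2.** *For every $c>0$ there is a constant $K$ such that, if $R\ge KM$, every mode of condition (6) with $\operatorname{Re}s\ge0$ is independent of time.*

*For $c=3$, the even-parity dipole gauge modes with small $|s|R$ have frequencies*

$$
s=w\sqrt{M/R^3}+O(M/R^2),\qquad 6w^3+10w^2+18w+15=0 .\tag{7}
$$

*All three roots satisfy $\operatorname{Re}w<-3/10$.*

Stationary modes, such as a change of mass, necessarily remain.

### 2.4 Comparison with simulations

Equation (5) gives $a=1/2$ with no adjustable parameter. The value $0.54$ fitted to equal-mass binaries [8] corresponds to a rate 4% higher. The older mass-ratio-7 simulation agrees less well. At $R=864M$, Eq. (5) gives an e-folding time of $37{,}000M$, whereas Ref. [6] reports $26{,}000M$. We have not explained this difference.

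Under Eq. (3), limiting the growth to one e-fold over a duration $T$ requires

$$
R\gtrsim(MT^2/2)^{1/3}.
$$

This is about $1{,}700M$ for $T=10^5M$ and $7{,}900M$ for $T=10^6M$. Under Eq. (6), the radius needed for mode stability does not depend on $T$.

The feedback method of Ref. [8] can be tuned to damp faster, and it has been tested on binaries. Condition (6) needs no information from the interior, and its stability is proved for every multipole.

## 3. Analytical methods

We set $R=1$, so that $M$ is the small parameter. We write $L=\partial_t+\partial_r$, which becomes $s+\partial_r$ on a field proportional to $e^{st}$. Perturbations separate into sectors labeled by parity and total angular momentum $j$.

### 3.1 Radial estimates

Scalar waves and the two gravitational master functions obey

$$
\frac{d^2Z}{dr_*^2}=(s^2+V)Z,\tag{8}
$$

where $r_*$ is the tortoise coordinate. The potential $V$ is the scalar potential ($\ell\ge0$), or the Regge–Wheeler or Zerilli potential ($\ell\ge2$). For $\operatorname{Re}s\ge0$, the solution regular on the future horizon is unique up to scale and behaves there as $e^{sr_*}$. Let $D=Z^{-1}dZ/dr_*$ for this solution.

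**Lemma 1.** *For $\operatorname{Re}s\ge0$ and $M$ sufficiently small, independently of $\ell$:*

*(a) $Z$ has no zeros, and $\operatorname{Re}(\bar sD)\ge0$.*

*(b) If $\ell\ge1$ and $(\operatorname{Im}s)^2\le V|_{r=1}$, then $\operatorname{Re}D>0$ on $1/2\le r\le1$.*

*(c) Fix $\theta<1$. For the scalar potential, large $\ell$, small $M$ and $|s|\le\theta\sqrt{\ell(\ell+1)}$, we have $D\doteq\sqrt{s^2+\ell(\ell+1)}+O(1+M\ell)$.*

Write the regular scalar wave as $e^{st}u_\ell(r)Y_{\ell m}$. Its flat counterpart is

$$
e_\ell=(2\ell+1)!!\,s^{-\ell}\,i_\ell(sr)=r^\ell\Big[1+\frac{s^2r^2}{4\ell+6}+O(s^4)\Big],
$$

where $i_\ell$ is the modified spherical Bessel function.

**Lemma 2.** *Fix $\ell$ and a bounded set of complex $s$. With a suitable normalization, $u_\ell$ and $\partial_ru_\ell$ at $r=1$ are analytic in $s$ and differ from their flat values by $O(M)$. Near $s=0$,*

$$
\partial_ru_\ell/u_\ell\doteq\partial_re_\ell/e_\ell+O(M^2+M|s|^2).\tag{9}
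$$

The proofs are in Appendices A and B.

### 3.2 Reduction to gauge modes

Let $h$ be a mode with $\operatorname{Re}s\ge0$. Then $\dot h$ satisfies the boundary conditions with their overall time derivative removed. We show that $\dot h$ is pure gauge, using two standard facts.

First [15], a vacuum perturbation with $j\ge2$ is pure gauge if its Cunningham–Price–Moncrief and Zerilli–Moncrief master functions vanish. These functions are regular wherever the perturbation is. A perturbation with $j\le1$ is pure gauge up to a stationary change of mass or angular momentum.

Second [16, Ch. 4], in each parity the condition $\delta\Psi_0=0$ reads

$$
VZ+(2s+W)(dZ/dr_*+sZ)=0 .\tag{10}
$$

With $n=(j-1)(j+2)/2$,

$$
W_{\rm odd}=\frac{2(\rho-3M)}{\rho^2},\qquad 
W_{\rm even}=\frac{2(n\rho^2-3nM\rho-3M^2)}{\rho^2(n\rho+3M)} .
$$

Both are positive for $\rho\ge4M$.

Suppose a master function of $\dot h$ is nonzero. The coefficient of its highest power of $t$ solves Eq. (8) and satisfies Eq. (10) at the boundary, so

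$$
D\doteq-s-\frac{V}{2s+W}.
$$

The real part is negative, so Lemma 1(b) forces $|s|^2>V$. On the other hand, Lemma 1(a) gives $|s|^2\le|s|V/|2s+W|\le V/2$. This is a contradiction, and hence $\dot h=\mathcal L_\xi g$ in each sector.

The vector $\xi$ is smooth at the horizon. Indeed, $(\xi,\nabla\xi)$ obeys the Killing transport equations, which are linear ordinary differential equations with smooth sources built from $\dot h$ and $\nabla\dot h$.

Also, $(\partial_t-s)^{N+1}\xi$ is a Killing field and is therefore independent of $t$. After subtracting a Killing field if $s\neq0$, we may take $\xi$ to be $e^{st}$ times a polynomial in $t$.

The linearized harmonic condition says that each Cartesian component $\xi^a$ solves the *scalar* wave equation on the metric (1). With $Y=Y_{jm}$ and $\nabla Y$ its gradient on the unit sphere, the exponential solutions are $e^{st}$ times

$$
\begin{aligned}
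\text{even:}\quad&X_0=u_jY\partial_t,\qquad X_-=u_{j-1}(jY\hat r+\nabla Y),\qquad X_+=u_{j+1}\big((j+1)Y\hat r-\nabla Y\big),\\
\text{odd:}\quad&u_j\,\hat r\times\nabla Y .
\end{aligned}\tag{11}
$$

For $j=0$, only $X_0$ and $X_+$ occur.

Applying the gauge conditions, without the overall time derivative, to this basis gives a square matrix $\mathcal A(s)$ in each sector. The gauge frequencies are the zeros of $\Delta(s)=\det\mathcal A(s)$. We eliminate second radial derivatives using the wave equation. By Eq. (2) and Lemma 2, for fixed $j$ and bounded $s$,

$$
\Delta=\Delta^{\rm flat}+O(M),\tag{12}
$$

where $\Delta^{\rm flat}$ is evaluated at the same $\kappa$ or $\mu$.

### 3.3 The center-of-mass sector

Take $j=1$, $m=0$, even parity, and let $\lambda=|s|+\sqrt M$ be small. Rescale $u_\ell$ so that $u_\ell\doteq e_\ell$. By Eq. (9) and the radial equation (B1), their first two derivatives then agree at the boundary to $O(\lambda^4)$.

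Choose a basis of exact solutions whose flat expansions, omitting $e^{st}$, are

$$
\begin{aligned}
\xi_1&=sz\big(1+\tfrac1{10}s^2r^2\big)\partial_t+\big(1+\tfrac12s^2r^2\big)\hat z-s^2z\,\mathbf x+O(s^4),\\
\xi_2&=z\,\partial_t+O(s^2),\\
\xi_3&=3z\,\mathbf x-r^2\hat z+O(s^2).
\end{aligned}
$$

Here $\xi_2\propto X_0$, $\xi_3\propto X_+$, and $\xi_1=u_0\hat z+s\xi_2-s^2\xi_3/3$. The vector $\xi_1$ generates a slowly accelerating frame.

For $h=\mathcal L_{\xi_1}g$, Eq. (2) gives, up to $O(\lambda^4)$,

$$
h_{tt}=2U\cos\theta,\qquad h_{ij}=2U\cos\theta\,\delta_{ij},\qquad 
h_{ti}=s^3\big(\tfrac25r^2\hat z_i-\tfrac65zx_i\big)+\frac{4Ms}{r}\hat z_i ,
$$

where $U=-s^2r-M/r^2$. The null components for all three vectors are listed below. We have divided $h_{l\theta}$ by $-\sin\theta$ and the others by $\cos\theta$.

| | $\xi_1$ | $\xi_2$ | $\xi_3$ |
|---|---|---|---|
| $h_{ll}$ | $4U-\frac85s^3r^2+8Ms/r$ | $-2-2sr$ | $8r+4sr^2$ |
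| $h_{l\theta}$ | $\frac25s^3r^2+4Ms/r$ | $-1$ | $r-sr^2$ |
| $h_{lk}$ | $0$ | $-2sr$ | $-8r$ |
| $\operatorname{tr}h$ | $4U$ | $2sr$ | $20r$ |

At the boundary, the errors in these entries and their radial derivatives are $O(\lambda^4)$ in the first column and $O(\lambda^2)$ in the others. The first column is itself $O(\lambda^2)$. Changes of order $M$ in the boundary operator therefore fall within the same errors.

**Proof of Theorem 1.** Apply $s+\partial_r+\kappa$ to the first three rows. This gives

$$
\mathcal A=\begin{pmatrix}
2\beta-4E&-2\kappa+O(\lambda)&O(1)\\
\beta&-\kappa+O(\lambda)&O(1)\\
0&O(\lambda)&-8(\kappa+1)+O(\lambda)
\end{pmatrix},
$$

with $O(\lambda^4)$ errors in the first column, where

$$
\beta=\tfrac25(\kappa+2)s^3+4(\kappa-1)Ms,\qquad 
E=(\kappa+1)s^2+\tfrac15(3\kappa+11)s^3+M(\kappa-2+s).
$$

Subtract twice the second row from the first. The cofactor of $\beta=O(\lambda^3)$ is then $O(\lambda)$. Thus $\Delta$ is a nonvanishing factor times $E+O(\lambda^4)$.

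By Rouché's theorem there are two simple small zeros, near $s_0=\pm\sqrt{(2-\kappa)M/(1+\kappa)}$. Expanding about them,

$$
s=s_0-\frac{M+(3\kappa+11)s_0^2/5}{2(\kappa+1)}+O(M^{3/2}),
$$

which is Eq. (4). For $\kappa<2$ both zeros are real, because $\Delta(\bar s)=\overline{\Delta(s)}$.

The kernel is spanned by $\xi_1+O(\lambda^3)\xi_2+O(\lambda^4)\xi_3$. By Appendix B this equals $\hat z+o(1)$ on the horizon. It is time dependent and hence not Killing, so its metric perturbation is nonzero. Finally, $\delta\Psi_0=0$ for every gauge perturbation. ∎

**The new condition.** In the normalization of the table, the flat form of Eq. (6b) is $(L+2/r)h_{l\theta}-h_{ll}/r\doteq0$. Since $\mu=O(\lambda)$, conditions (6a)–(6c) give

$$
\mathcal A=\begin{pmatrix}
-8s^2+4M&4s&40\\
4s^2+4M&s&-5\\
-4s^2+8M&-2\mu-4s&8
\end{pmatrix},
$$

with errors $O(\lambda^3)$, $O(\lambda^2)$ and $O(\lambda)$ in the respective columns. Hence

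$$
\Delta=-24\big(18s^3+10\mu s^2+54Ms+15\mu M\big)+O(\lambda^4).\tag{13}
$$

There are exactly three small zeros. As $M\to0$, the values $s/\sqrt M$ tend to the roots of $18w^3+10cw^2+54w+15c$. The Routh–Hurwitz inequality $10c\cdot54>18\cdot15c$ holds for every $c>0$, so all three roots have negative real part.

For $c=3$ we obtain Eq. (7). That cubic is strictly increasing on the real line, positive at $-1$, and negative at $-16/15$. Its roots sum to $-5/3$, so the complex pair has real part between $-1/3$ and $-3/10$. The roots are simple, which gives the stated error.

### 3.4 All multipoles in flat space

For $M=0$ and $h=\mathcal L_\xi\eta$, conditions (6) become

$$
(L+1/r)\,\partial_a\xi^a\doteq0,\qquad LF_{lA}\doteq0,\qquad (L+\mu/r)L\xi_l\doteq0,\tag{14}
$$

where $F_{ab}=\partial_a\xi_b-\partial_b\xi_a$. We have used $\partial_ah_{bc}-\partial_ch_{ab}=\partial_bF_{ac}$.

Put $\phi=e^{st}e_jY$ and $d=(2j+1)(2j+3)$. In even parity, pass to the basis

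$$
X_0,\qquad \nabla\times\nabla\times(\mathbf x\phi)=(j+1)X_--\frac{js^2}{d}X_+,\qquad \partial^a\phi=-sX_0+X_-+\frac{s^2}{d}X_+ .
$$

This change of basis has determinant proportional to $s^2$. The three vectors have the following properties:

- The first has divergence $s\phi$.
- The second has zero divergence and $F_{lA}=s\,r^{-1}L(re_j)\nabla_AY$.
- The third has zero divergence, $F=0$ and $\xi_l=L\phi$.

The matrix of Eq. (14) is therefore triangular. Define, at $r=1$,

$$
Q_1=(L+1/r)e_j,\qquad Q_2=L\big[r^{-1}L(re_j)\big],\qquad Q_3=(L+\mu/r)L^2e_j .
$$

In odd parity, $F_{lA}$ is proportional to $r^{-1}L(re_j)$. Up to nonzero constants we find

$$
\Delta^{\rm flat}=\begin{cases}Q_1Q_2Q_3&\text{even},\ j\ge1,\\ Q_2&\text{odd},\\ Q_1Q_3/s&j=0 .\end{cases}\tag{15}
$$

**Lemma 3.** *For $\mu\ge0$, $\Delta^{\rm flat}$ has no zeros in $H=\{\operatorname{Re}s\ge0,\ s\ne0\}$.*

*Proof.* The product formula for Bessel functions gives

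$$
B(x)=e^xi_j(x)\propto x^je^x\prod_n(1+x^2/z_n^2),
$$

where the $z_n$ are real and distinct. Up to factors that do not vanish on $H$, the functions $Q_1$, $Q_2$ and $Q_3$ equal

$$
(xB)',\qquad [(xB)'/x]',\qquad B'''+\mu B''/x
$$

at $x=s$. The zeros of $B$ in $H$ are simple, and elsewhere in $H$ we have $\operatorname{Re}(B'/B)\ge1$. Thus $B'$ and $(xB)'$ have no zeros in $H$.

Let $G$ be one of $B'$, $B''$ or, for $j\ge1$, $(xB)'/x$. By the product formula and the Gauss–Lucas theorem, $G$ is a locally uniform limit of polynomials whose zeros lie in $\operatorname{Re}x\le0$.

We claim that if $G$ has no zero in $H$, then $\operatorname{Re}(G'/G)>0$ on $H$. If $G$ has a zero $x_0$ with negative real part, the approximating polynomials give

$$
\operatorname{Re}(G'/G)\ge\operatorname{Re}\frac1{x-x_0}>0 .
$$

Otherwise, Hadamard factorization and the growth of $G$ on the positive axis give $G\propto x^me^{2x}$ with $m\ge0$, and the claim again holds.

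Applying the claim to $(xB)'/x$ gives $Q_2\ne0$. Applying it to $B'$ gives $B''\ne0$, and applying it then to $B''$ gives $Q_3\ne0$. ∎

### 3.5 Large frequency or large multipole

Equation (12) is not uniform in $j$ or $s$, so a separate estimate is needed. Put $\nu=\sqrt{j(j+1)}$ and $\Omega=|s|+\nu$.

**Lemma 4.** *There are constants $\Omega_0$ and $M_0>0$ such that $\Delta(s)\ne0$ whenever $\operatorname{Re}s\ge0$, $\Omega\ge\Omega_0$, $M\le M_0$ and $0\le\mu\le1$.*

*Proof.* In even parity, write $\xi=e^{st}(aY\partial_t+bY\hat r+q\nabla Y/\nu)$ and set

$$
v=\Big(\frac{b-a}{\sqrt2},\ q,\ \frac{b+a}{\sqrt2}\Big).
$$

The vector $v$ is related to the amplitudes of the normalized harmonics in Eq. (11) by a constant orthogonal matrix. For a nonzero solution, $v\neq0$ at the boundary by Lemma 1(a).

After subtracting a multiple of the third condition from the first, the principal part of Eq. (14) is

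$$
L^2v_1=0,\qquad L^2v_2=\sqrt2\,\nu Lv_1,\qquad L^2v_3=2sLv_1+\sqrt2\,\nu Lv_2 .\tag{16}
$$

To principal order, the wave equation replaces $L^2$ by $2sL+\nu^2$. The exact conditions are second-order differential expressions in $\xi$, with coefficients within $O(M)$ of the flat ones. They therefore differ from Eq. (16) by

$$
O\big(\varepsilon\,(\Omega|\partial_rv|+\Omega^2|v|)\big),\qquad \varepsilon=M+1/\Omega .
$$

Odd parity gives the single equation $L^2v=0$, and $j=0$ gives Eq. (16) without $v_2$. The argument below covers both.

*Case 1: $|s|\ge\theta\nu$,* where $\theta<1$ is chosen below. Put $\tau=\nu/s$. Solving the triangular system gives

$$
\partial_rv=-s\,\mathcal Z v+O(\varepsilon\Omega|v|),\qquad \mathcal Z=1+\frac{\tau^2}{2}(1+\mathcal N).
$$

The only nonzero entries of $\mathcal N$ are $\mathcal N_{21}=\mathcal N_{32}=\tau/\sqrt2$ and $\mathcal N_{31}=1+\tau^2/2$. For $|\tau|\le1$,

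$$
|\langle v,\mathcal Nv\rangle|\le\tfrac1{\sqrt2}|v_2|\big(|v_1|+|v_3|\big)+\tfrac32|v_1||v_3|\le|v|^2 .
$$

Hence $\operatorname{Re}\langle v,\mathcal Zv\rangle\ge\frac12(1+\operatorname{Re}\tau^2)|v|^2$, which is positive unless $\tau^2=-1$. At $\tau^2=-1$, the coefficient $3/2$ above improves to $1/2$. Then $|\langle v,\mathcal Nv\rangle|\le|v|^2/\sqrt2$, and positivity holds there too.

By compactness, there are $\theta<1$ and $\delta>0$ such that $\operatorname{Re}\langle v,\mathcal Zv\rangle\ge\delta|v|^2$ for all $|\tau|\le1/\theta$.

For a scalar wave, $Z=\rho f^{2Ms}u$, so

$$
D=f\,\partial_ru/u+f/\rho+4M^2s/\rho^2 .\tag{17}
$$

Summing Lemma 1(a) over the scalar harmonics in $\xi$ now gives

$$
0\le\operatorname{Re}\big(\bar s\langle v,\partial_rv\rangle\big)+O(\varepsilon|s|^2|v|^2)\le\big(-\delta+O(\varepsilon)\big)|s|^2|v|^2 .
$$

This is impossible for small $\varepsilon$.

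*Case 2: $|s|\le\theta\nu$.* Put $p=\sqrt{s^2+\nu^2}$. Lemma 1(c), used with a slightly larger $\theta$, and Eq. (17) give $\partial_rv=pv+O(\varepsilon\nu|v|)$. Equation (16) becomes a triangular system with entries $O(\nu^2)$ and diagonal entries $(s+p)^2$. Since

$$
|s+p|\ge\operatorname{Re}p\ge\nu\sqrt{1-\theta^2},
$$

its inverse is $O(\nu^{-2})$. Thus $|v|=O(\varepsilon|v|)$, which is again impossible. ∎

### 3.6 Completing the proof of Theorem 2

By Lemma 4, only finitely many $j$ and a bounded set of $s$ remain. On that set, $\Delta$ converges uniformly as $M\to0$ to $\Delta^{\rm flat}$ with $\mu=0$. By Lemma 3, any zeros with $\operatorname{Re}s\ge0$ must therefore approach $s=0$.

At $s=\mu=0$,

$$
Q_1=j+1,\qquad Q_2=j^2-1,\qquad Q_3=j(j-1)(j-2).
$$

Only four sectors can have small zeros. We count them with Hurwitz's theorem and locate them with Rouché's.

1. **Even, $j=2$.** Here $Q_3=6s+2\mu+O(\lambda^2)$. By Eq. (12), the single small zero is $s=-\mu/3+O(M)$.
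2. **Even, $j=1$.** The three small zeros are those of Eq. (13).
3. **Odd, $j=1$.** Here $Q_2=3s+O(s^2)$. The single small zero is exactly $s=0$, because rotations are Killing fields.
4. **$j=0$.** Here $Q_3/s=s\,[2s+4\mu/3+O(\lambda^2)]$. Time translation gives $\Delta(0)=0$ exactly, so the analytic error in Eq. (12) is $O(M|s|)$. The small zeros are $s=0$ and $s=-2\mu/3+O(M)$.

Since $\mu=c\sqrt M\gg M$, the only zeros with $\operatorname{Re}s\ge0$ are the simple zeros at $s=0$ belonging to Killing fields.

It remains to handle the polynomial factors in $\xi$. The coefficient of its highest power of $t$ lies in $\ker\mathcal A(s)$, so $\xi=0$ wherever $\Delta(s)\ne0$.

Now suppose $s=0$ and $\xi$ has positive degree. Differentiating in $t$ gives a solution of degree one. Such a solution supplies vectors $c_1\ne0$ and $c_0$ with

$$
\mathcal A(0)c_1=0,\qquad \mathcal A'(0)c_1+\mathcal A(0)c_0=0 .
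$$

Then $\mathcal A(s)(c_1+sc_0)=O(s^2)$, so $\Delta$ has a multiple zero, a contradiction. Thus $\xi$ is Killing in every sector, and $\dot h=0$. ∎

## 4. Implementation

The incoming characteristic field in SpEC is $-l^c\partial_cg_{ab}-\gamma_2g_{ab}$, where $\gamma_2$ is a damping parameter [14]. Equations (6c) and (6b) prescribe the time derivatives of its $ll$ and $lA$ components. Equation (6a) prescribes the $lk$ component once the constraint-preserving conditions have fixed the transverse trace. These are the same four components that Eq. (3) controls.

No auxiliary fields or background solution are needed. Since every $c>0$ is allowed, a rough value of $M$ suffices.

**Outgoing waves.** Consider a wave $h_{ab}=a_{ab}(t-r,\theta,\varphi)/r+O(r^{-2})$ on flat space. The harmonic condition gives $\dot a_{ll}=\dot a_{lA}=0$. Each left-hand side of Eq. (6) is then $O(r^{-3})$, the same order as for Eq. (3).

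**Boundary stability.** The new condition passes the determinant test used for the present one [9]. Freeze the coefficients about flat space and drop the overall time derivatives. On decaying half-space solutions, $L$ acts as $s+p$, where $p=\sqrt{s^2+\nu^2}$ and $\nu$ is now the tangential wave number.

Let $\mathcal C_a=\partial^bh_{ab}-\frac12\partial_a\operatorname{tr}h$, and pair the conditions with the unknowns in this order:

| Condition | (6c) | (6b) | $L\mathcal C_l$ | $\Psi_0$ | (6a) | $L\mathcal C_A$ | $L\mathcal C_k$ |
|---|---|---|---|---|---|---|---|
| Unknown | $h_{ll}$ | $h_{lA}$ | $h_{AA}$ | trace-free $h_{AB}$ | $h_{lk}$ | $h_{kA}$ | $h_{kk}$ |

The principal part of each condition contains a power of $L$ acting on its own unknown, and otherwise only earlier unknowns. Because $(p+s)(p-s)=\nu^2$, and $p=s$ when $\nu=0$, the factor $s+p$ is bounded away from zero on $|s|+\nu=1$, $\operatorname{Re}s\ge0$. The determinant is therefore bounded away from zero as well.

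## 5. Conclusion

We have shown that the gauge boundary condition used for the SXS catalog is linearly unstable around a Schwarzschild black hole for every sufficiently distant boundary, and we have computed the growth rate to two orders. The local condition (6) removes the instability, introduces no other growing constraint-satisfying mode, and damps the center-of-mass motion. In this setting the boundary no longer has to recede as $T^{2/3}$.

The analysis has limits. It is a linear mode analysis, and we have not computed the constant $K$. It does not cover spin, constraint violations, discretization error, or the damped harmonic source terms used near the horizons of a binary. The dipole calculation depends on the background only through its $M/r$ field, which suggests, but does not prove, that it carries over to binaries. The natural test is to rerun SXS:BBH:1110 with Eq. (6) at its original boundary radius.

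## Appendix A. Proof of Lemma 1

Here primes denote $d/dr_*$, and $s=\sigma+i\omega$. Write $Z=e^{sr_*}\varphi$, where $\varphi$ is smooth in $\rho$ and nonzero at the horizon. The letters $c_0$ and $C$ denote positive constants.

**Part (a).** Equation (8) gives

$$
\big[\operatorname{Re}(\bar s\bar ZZ')\big]'=\sigma\big[|Z'|^2+(|s|^2+V)|Z|^2\big]\ge0 .
$$

Near the horizon, $\operatorname{Re}(\bar s\bar ZZ')=(|s|^2+o(1))|Z|^2$. For $s\ne0$ it is therefore positive everywhere. For $s=0$, $Z$ may be taken positive at the horizon, and $Z''=VZ$ keeps it positive.

**Part (b).** Let $\Lambda=\ell(\ell+1)$ and $\alpha=M/\rho$. Each potential has the form $V=\Lambda f\rho^{-2}\chi(\alpha)$, where $\chi$ is one of

$$
1+\frac{2\alpha}{\Lambda},\qquad 1-\frac{6\alpha}{\Lambda},\qquad 
\frac{n^2(n+1)+3n^2\alpha+9n\alpha^2+9\alpha^3}{(n+1)(n+3\alpha)^2},
$$

with $n=\Lambda/2-1$. On $0\le\alpha\le1/2$, the functions $\chi$, $1/\chi$ and $d\chi/d\alpha$ are bounded uniformly in $\ell$. Thus $V$ increases up to one fixed value of $\rho/M>2$, decreases beyond another, and exceeds $c_0\Lambda/M^2$ between them.

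Choose tortoise positions $x_2<x_3$ in the increasing region, at fixed values of $\rho/M$. Let $V_R\le C\Lambda$ be the boundary value of $V$. For small $M$ there is an $x_1<x_2$ with $V(x_1)=V_R$, and $V\ge V_R$ from $x_1$ to the boundary. On that interval, $y=|Z|$ satisfies

$$
y''\ge(V+\sigma^2-\omega^2)\,y\ge(V-V_R)\,y\ge0 .
$$

It therefore suffices to prove $y'(x_3)>0$.

Suppose instead that $y'(x_3)\le0$. Convexity gives $y\ge y(x_3)$ on $[x_1,x_3]$. Hence $-y'\ge I\,y(x_3)$ on $[x_1,x_2]$, where

$$
I=\int_{x_2}^{x_3}(V-V_R)\,dr_*\ge c_0\Lambda/M .
$$

Since $|\varphi|=e^{-\sigma r_*}y$ and $\sigma\ge0$, it follows that $|\varphi'|\ge I|\varphi(x_3)|$ on $[x_1,x_2]$.

The equation $\varphi''+2s\varphi'=V\varphi$ implies

$$
\Big(|\varphi|^2-\frac{|\varphi'|^2}{V}\Big)'=\Big(\frac{4\sigma}{V}+\frac{V'}{V^2}\Big)|\varphi'|^2 .
$$

The quantity differentiated on the left is positive at the horizon, because $\varphi'=O(f)$. Integrating to $x_3$ and keeping only the contribution of $[x_1,x_2]$ gives

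$$
1\ge I^2\Big(\frac1{V_R}-\frac1{V(x_2)}\Big)\ge\frac{c_0\Lambda}{M^2}.
$$

This is false for small $M$.

**Part (c).** The hypothesis of part (b) holds for small $M$. On $1/2\le r\le1$, put $p=\sqrt{s^2+V}$. Then $\operatorname{Re}p\ge c_0\ell$, $|p|\le C\ell$ and $p'/p=O(1)$.

By part (b), $\gamma=(D-p)/(D+p)$ is bounded. The Riccati equation $D'=p^2-D^2$ gives

$$
\gamma'=-2p\gamma-\frac{p'}{2p}(1-\gamma^2).
$$

Hence $\gamma\doteq O(e^{-c_0\ell}+1/\ell)$, so $D\doteq p+O(1)$. Finally, $V_R=\Lambda(1+O(M))$. ∎

## Appendix B. Proof of Lemma 2

Here primes denote $d/dr$. The scalar wave equation on the metric (1) is

$$
\big[(r^2-M^2)u'\big]'-\ell(\ell+1)u=s^2\rho^2\zeta\,u-8M^2s\,u' .\tag{B1}
$$

Its exponents at the horizon are $0$ and $-4Ms$. The regular solution is therefore analytic in $s$ for $|4Ms|<1$.

Let $P(r)$ be the monic multiple of the Legendre polynomial $P_\ell(r/M)$, which solves Eq. (B1) at $s=0$. On $r\ge M$ it is nondecreasing and comparable to $r^\ell$. It also satisfies $P=r^\ell(1+O(M^2/r^2))$ and $P'/P=O(1/r)$.

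Put $u=Py$ with $y(M)=1$. Then

$$
y'(r)=\frac{1}{(r^2-M^2)P^2}\int_M^r\big[s^2\rho^2\zeta P^2y-8M^2sP(Py)'\big]\,d\tilde r .\tag{B2}
$$

Let $S_0$ and $S_1$ be the suprema of $|y|$ and $|y'|$ on $[M,r]$. The first term of Eq. (B2) is at most $C|s|^2rS_0$. Since $1-P(M)^2/P(r)^2\le C(r-M)/r$, the second is at most

$$
CM^2|s|\,(S_0/r^2+S_1/r).
$$

For bounded $s$ and small $M$, these bounds give $S_1\le CS_0$. Gronwall's inequality then bounds both $S_0$ and $S_1$ uniformly.

Extend $y$ by $1$ on $[0,M]$. Using $\rho^2\zeta=r^2+O(Mr)$, we find for $r\ge M$ that

$$
y'(r)=\frac{s^2}{r^{2\ell+2}}\int_0^r\tilde r^{\,2\ell+2}y\,d\tilde r+O\Big(M|s|^2+\frac{M^2|s|}{r^2}\Big).\tag{B3}
$$

(For $r\le2M$, the first terms of Eqs. (B2) and (B3) are both $O(M|s|^2)$.) For $r<M$, the same equation holds with error $O(M|s|^2)$.

Without its error term, Eq. (B3) is the equation for $y_0=e_\ell/r^\ell$. The integral of the error is $O(M)$, so Gronwall's inequality gives $y=y_0+O(M)$. Substituting back at $r=1$ gives

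$$
y'=y_0'+O(M|s|^2+M^2|s|).
$$

Since $y_0'(1)=O(|s|^2)$, $P(1)=1+O(M^2)$ and $P'(1)=\ell+O(M^2)$, both assertions follow. ∎
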